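\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\vd}{\mathbf d}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the pinned Falconer problem in higher rank symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp threshold in the Falconer problem for the vector-valued distance on $SL_n(\R)/SO(n)$ when $n\ge5$. A compact set of Hausdorff dimension greater than $n(n-1)/2$ contains a point from which its distances fill a set of positive $(n-1)$-dimensional measure. In dimension $n(n-1)/2$, even the unpinned distance set can be null. The same holds for the spectra of differences of traceless real symmetric matrices. The proof rests on a radial projection theorem along maximal flats and a projection theorem for the diagonal of a randomly rotated matrix.
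\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. Let $\fp$ be the space of real symmetric $n\times n$ matrices of trace zero, and let $N=\dim\fp=\frac{n(n+1)}2-1$. Let $\fa\subset\fp$ consist of the diagonal matrices, and $\fa_+\subset\fa$ of those with nonincreasing entries. We consider two symmetric spaces $X$ of dimension $N$, each with a vector-valued distance $\vd:X\times X\to\fa_+$.
\begin{itemize}
\item \emph{The flat case:} $X=\fp$, and $\vd(x,y)$ lists the eigenvalues of $y-x$.
\item \emph{The curved case:} $X=SL_n(\R)/SO(n)$ is the space of positive definite matrices of determinant one, and $\vd(x,y)$ lists the logarithms of the eigenvalues of $x^{-1}y$.
\end{itemize}
The vector $\vd(x,y)$, also called the Cartan projection, is the complete congruence invariant of a pair of points; see \cite[\S2.6]{KLP}. For a compact set $E\subset X$ and $y\in X$, put
\[
\Delta_y(E)=\{\vd(x,y):x\in E\},\qquad \Delta(E)=\bigcup_{y\in E}\Delta_y(E).
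\]
The Falconer problem asks which lower bound on the Hausdorff dimension $\dim E$ forces these sets to have positive Lebesgue measure in $\fa\cong\R^{n-1}$.

For $n=2$, $X$ is the Euclidean or hyperbolic plane and $\vd$ is essentially the usual distance. Falconer's conjecture \cite{F} gives the threshold $d/2$ in $\R^d$. Its unpinned form was recently proved by OpenAI \cite{OAI}; see also \cite{BIY}. For the pinned form in the plane, the best threshold that we know in the literature is $5/4$ \cite{GIOW}.

Vector-valued distances have been studied on products of Euclidean spaces \cite{HIR,DOZ}. There is also a positive density theorem for characteristic polynomials of differences of integer matrices \cite{BF}. For general smooth vector-valued maps, the problem was taken up by Greenleaf, Iosevich and Taylor \cite{GIT}, and in pinned form by Greenleaf, Palsson, Pham and Psaromiligkos \cite{GPPP}. These are the only earlier results that we know to apply to our spaces when $n\ge3$. They require $\dim E>N-\alpha$, where $\alpha$ is the number of derivatives gained on $L^2$ by averaging over the level sets of $\vd$. Here $\alpha\le\frac{n-1}2$. Indeed, at frequencies with an eigenvalue of multiplicity $n-1$, the multiplier is an oscillatory integral over $S^{n-1}$ with nondegenerate critical points. So these theorems give at best the threshold $N-\frac{n-1}2$. We double the admissible codimension, reaching $N-(n-1)=\frac{n(n-1)}2$, which is optimal.

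Call $\mu$ an \emph{$s$-Frostman measure} if it is a compactly supported probability measure with $\mu(B(x,r))\lesssim r^s$ for all $x$ and $r$. Write $\vd^y(x)=\vd(x,y)$.

\begin{theorem}\label{main}
Let $n\ge5$, and let $X$ be flat or curved. If $E\subset X$ is compact and
\[
\dim E>\frac{n(n-1)}2,
\]
then $|\Delta_y(E)|>0$ for some $y\in E$. More precisely, if $\mu$ is an $s$-Frostman measure on $X$ with $s>\frac{n(n-1)}2$, then $\vd^y_*\mu$ is absolutely continuous for $\mu$-almost every $y$.
\end{theorem}

The conclusion fails at the endpoint for every $n$, even for $\Delta(E)$. Let $C$ be the set of sums $\sum_{j\ge1}c_j2^{-j}$ with $c_j\in\{0,1\}$ and with $c_j=0$ whenever $4^k<j\le4^k+k$ for some $k\ge1$. The forbidden positions have density zero, so $\dim C=1$. Since $C$ lies within $2^{-4^k-k}$ of $2^{-4^k}\mathbb Z$ for every $k$, we have $|C-C|=0$. The set
\[
E_0=\{W\in\fp:\ W_{11}\in C,\ W_{12}=\dots=W_{1n}=0,\ \|W\|\le2\}
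\]
has dimension $\frac{n(n-1)}2$. Take $E=E_0$ in the flat case and $E=\exp E_0$ in the curved case. Every element of $\Delta(E)$ has an entry in $C-C$, and hence $|\Delta(E)|=0$.

Thus the pinned and unpinned problems are both settled for $n\ge5$. Our argument does not reach $n=2,3,4$.

\begin{corollary}\label{cor}
If $n\ge5$ and $E\subset X$ is compact with $\dim E>\frac{n(n-1)}2$, then
\[
\dim\{y\in X:|\Delta_y(E)|=0\}\le\frac{n(n-1)}2.
\]
\end{corollary}

\subsection{Strategy and new difficulties in higher rank}

We show that the part of $\vd^y_*\mu$ at frequency $R$ has $L^1$ norm $O(R^{-\eta})$, on average in $y$. On a set of diameter slightly below $R^{-1/2}$, the map $\vd^y$ can be replaced by a linear one. This linear map takes the diagonal of a matrix in an orthonormal frame determined by $y$. We therefore need to know that the frames are well distributed as $y$ varies, and that most frames are good for a given small piece of $\mu$.

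The combination of linearization with a radial projection theorem is the method of Keleti and Shmerkin \cite{KS}. Discarding a bad part in $L^1$ and estimating the rest in $L^2$ is an idea of \cite{GIOW}. Summable $L^1$ bounds for dyadic pieces are also used to prove absolute continuity in \cite{ARW,BIY}.

Two difficulties arise. First, the known radial projection theorems that give absolute continuity \cite{O,DOZ} concern sets of codimension less than $1$, whereas we need every codimension less than $n-1$. Second, the linear maps degenerate at matrices of rank two. Kaufman's energy argument \cite{Ka} survives with a loss of $R^\epsilon$, but we need a power gain. We obtain the gain away from rank two, and we show that few differences lie near rank two.

\subsection{Two projection theorems}\label{sub:proj}

Let $K=SO(n)$. In the flat case, let $G=K\ltimes\fp$ act by $x\mapsto kxk^T+v$, put $\Exp W=W$, and let $a_H$ be translation by $H\in\fa$. In the curved case, let $G=SL_n(\R)$ act by $g\cdot x=gxg^T$, and put $\Exp W=\exp W$ and $a_H=\exp(H/2)$. In both cases $G$ is unimodular, acts transitively by isometries, and preserves $\vd$. The stabilizer of $o=\Exp0$ is $K$, and
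\[
k\cdot\Exp W=\Exp(kWk^T),\qquad a_H\cdot\Exp H'=\Exp(H+H')\quad(H,H'\in\fa).
\]

A pair $(x,y)$ is \emph{regular} if the entries of $\vd(x,y)$ are distinct. Let $M$ be the group of diagonal matrices in $K$. The \emph{frame} of a regular pair is the coset
\[
F(x,y)=\{g\in G:\ g\cdot o=x,\ g\cdot\Exp\vd(x,y)=y\}\in G/M.
\]
In the flat case it records $x$ and the ordered eigenlines of $y-x$. The map $y\mapsto F(x,y)$ is the higher rank radial projection from $x$.

A measure $\mu$ on $X$ lifts to $G$ by the formula $\int h\,d\tilde\mu=\iint h(g_xk)\,dk\,d\mu(x)$, where $g_x\cdot o=x$. We identify functions on $G/M$ with right $M$-invariant functions on $G$.

\begin{theorem}[Radial projections]\label{radial}
Let $n\ge2$, and let $\mu$ be an $s$-Frostman measure on $X$ with $s>\frac{n(n-1)}2$. Then $\mu\times\mu$-almost every pair is regular. Moreover, there is $1<q<\infty$ such that, for all Borel $h:G/M\to[0,\infty)$,
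\begin{equation}\label{eq:radial}
\iint h(F(x,y))\,d\mu(x)\,d\mu(y)\lesssim\|h\|_{L^q(\tilde\mu)}.
\end{equation}
\end{theorem}

The threshold is sharp, since all differences in $E_0$ have a common eigenvector. The flat case with $n=2$ is due to Orponen \cite{O}. Du, Ou and Zhang \cite{DOZ} proved the analogue for products of Euclidean spaces, where codimension $1$ is the limit however many factors there are.

Fix an even Schwartz function $\psi$ on $\fa$ such that $\widehat\psi$ is supported in $\{\frac12\le|\lambda|\le2\}$ and $\sum_{j\ge1}\widehat\psi(2^{-j}\lambda)=1$ for $|\lambda|\ge2$. Put $\psi_R=R^{n-1}\psi(R\,\cdot)$. For $k\in K$, let $\pi_k(W)\in\fa$ be the diagonal part of $k^TWk$.

\begin{theorem}[Diagonal projections]\label{diag}
Let $n\ge5$ and $t>n+1$. There is $\eta>0$ with the following property. Let $A,L\ge1$, and let $m$ be a probability measure on $\{W\in\fp:\|W\|\le A\}$ such that $m(B(W,\rho))\le A\rho^t$ for all $W$ and all $\rho\ge1/L$. Then
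\[
\int_K\|\psi_L*(\pi_k)_*m\|_{L^1(\fa)}\,dk\lesssim_AL^{-\eta}.
\]
\end{theorem}

\subsection{Structure of the paper and notation}

Section \ref{sec:outline} deduces Theorem \ref{main} and Corollary \ref{cor} from the two projection theorems. Section \ref{sec:sub} contains the sublevel set estimates on which both projection theorems depend. Theorem \ref{radial} is proved in Section \ref{sec:radial}, and Theorem \ref{diag} in Section \ref{sec:diag}.

Implicit constants may depend on $n$, on the exponents (including a small $\epsilon>0$), on Frostman constants, and on fixed compact sets and cutoffs. They never depend on the scales. The measure $dk$ is Haar probability measure.

We give $\fp$ the inner product $\tr(WW')$, with norm $|\cdot|$. The singular values of a matrix are $\sigma_1\ge\sigma_2\ge\cdots$, and $\|\cdot\|=\sigma_1$. For symmetric $W$ we write $W[u]=Wu\cdot u$. For a unit vector $u$, we write $W_u$ for the compression of $W$ to $u^\perp$, extended by zero. Since $W-W_u$ has rank at most two,
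\begin{equation}\label{weyl}
\sigma_{j+2}(W)\le\sigma_j(W_u).
\end{equation}

\section{Proof of Theorem \ref{main}: reduction to the projection theorems}\label{sec:outline}

In this section $n\ge5$, and $\mu$ is an $s$-Frostman measure with $s>\frac{n(n-1)}2$. The main estimate is the following.

\begin{theorem}\label{actual}
Let $U,V\subset X$ be compact sets such that every pair in $U\times V$ is regular. There is $\eta_0>0$ such that, for all $R=2^j$ with $j\ge1$,
\[
\int_V\|\psi_R*\vd^y_*(\mu|_U)\|_{L^1}\,d\mu(y)\lesssim R^{-\eta_0}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}, assuming Theorem \ref{actual}]
For $\mu$-almost every $y\in V$, the Littlewood--Paley series of $\vd^y_*(\mu|_U)$ converges in $L^1$. For such $y$ this measure is absolutely continuous.

The regular pairs form an open set, so they are a countable union of such products $U\times V$. By Theorem \ref{radial} they have full measure. Fubini's theorem now shows that $\vd^y_*\mu$ is absolutely continuous for $\mu$-almost every $y$. Frostman's lemma gives the statement about $E$.

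The set in Corollary \ref{cor} is Borel, because $y\mapsto|\Delta_y(E)|$ is upper semicontinuous. Suppose its dimension exceeds $\frac{n(n-1)}2$. Choose $s$-Frostman measures $\mu_1$ on $E$ and $\mu_2$ on this set, with $s>\frac{n(n-1)}2$. Applying Theorem \ref{main} to $\frac12(\mu_1+\mu_2)$, we find that $\vd^y_*\mu_1$ is absolutely continuous for $\mu_2$-almost every $y$. This is a contradiction.
\end{proof}

To prove Theorem \ref{actual}, we cut $\mu$ into pieces to which Theorem \ref{diag} applies.

\begin{lemma}\label{pieces}
Let $0<t<2s-N$. There is $\epsilon>0$ such that the following holds for all large $R=2^j$. There are finitely many disjoint Borel sets $P\subset U$ of positive measure, and numbers $\ell_P\in[R^{-1+\epsilon},R^{-1/2-\epsilon}]$, such that $\operatorname{diam}P\lesssim\ell_P$, $\mu(U\setminus\bigcup P)\le R^{-\epsilon}$, and
\begin{equation}\label{relative}
\mu(P\cap B(x,\rho))\lesssim\mu(P)(\rho/\ell_P)^t\qquad(x\in X,\ \rho\ge1/R).
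\end{equation}
\end{lemma}

\begin{proof}
Use $\Exp^{-1}$ to regard $U$ as a subset of $\R^N$. Let $\rho_0$ be the largest power of $2$ not exceeding $R^{-1/2-\epsilon}$. Start with $U'=U$, and repeat the following step as long as $\mu(U')>R^{-\epsilon}$. Among the dyadic cubes $Q$ with side $\ell(Q)\in[1/R,\rho_0]$, choose one that maximizes $\mu(U'\cap Q)/\ell(Q)^t$. Set $P=U'\cap Q$ and $\ell_P=\ell(Q)$, and remove $P$ from $U'$.

No cube is chosen twice, so the process stops. Maximality gives \eqref{relative}.

At each step, some cube of side $\rho_0$ meets $U'$ in measure $\gtrsim R^{-\epsilon}\rho_0^N$. Hence
\[
R^{-\epsilon}\rho_0^{N-t}\lesssim\mu(P)\ell_P^{-t}\lesssim\ell_P^{s-t}.
\]
The hypothesis on $t$ says that $0<\frac{N-t}2<s-t$. Therefore $\ell_P\ge R^{-1+\epsilon}$, provided that $\epsilon$ is small and $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{actual}]
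Since $n\ge5$,
\[
2s-N>\frac{(n-1)(n-2)}2\ge n+1.
\]
Apply Lemma \ref{pieces} with $n+1<t<2s-N$. The set $U\setminus\bigcup P$ contributes $O(R^{-\epsilon})$.

Suppose $g\in G$ and $g\cdot o\in P$. Let $m_g$ be the image of $\mu|_P/\mu(P)$ under the chart $x\mapsto\Exp^{-1}(g^{-1}\cdot x)$, and put
\[
h(g)=\|\psi_R*(\pi_I)_*m_g\|_{L^1}.
\]
Put $h(g)=0$ if $g\cdot o\notin\bigcup P$. The function $h$ is bounded, Borel and right $M$-invariant, and $h(gk)=\|\psi_R*(\pi_k)_*m_g\|_{L^1}$ when $g\cdot o\in P$.

The charts are uniformly bi-Lipschitz on $U$. By \eqref{relative}, the dilate of $m_g$ by $\ell_P^{-1}$ satisfies the hypotheses of Theorem \ref{diag} with $A\lesssim1$ and $L=R\ell_P\ge R^\epsilon$. Thus $\int_Kh(gk)\,dk\lesssim R^{-\epsilon\eta}$. As $h$ is bounded, Theorem \ref{radial} gives
\begin{equation}\label{hsmall}
\iint h(F(x',y))\,d\mu(x')\,d\mu(y)\lesssim R^{-\epsilon\eta/q}.
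\end{equation}

First order perturbation theory for simple eigenvalues gives
\begin{equation}\label{linear}
\vd(\Exp W,\Exp H)=H-\pi_I(W)+O(|W|^2)
\end{equation}
for small $W$, uniformly for $H$ in the compact set $\vd(U\times V)$. Here we apply it to $H-W$ in the flat case, and to $e^{-W/2}e^He^{-W/2}$ in the curved case.

Let $x'\in P$ and $y\in V$. Take $g\in F(x',y)$ and $H=\vd(x',y)$. Each $x\in P$ has the form $g\cdot\Exp W$ with $|W|\lesssim\ell_P$, and then $\vd(x,y)$ equals the left side of \eqref{linear}. The function $\psi$ is even, and $\|\psi_R(\cdot-Z)-\psi_R\|_{L^1}\lesssim R|Z|$. Since $R\ell_P^2\le R^{-2\epsilon}$, it follows that
\[
\|\psi_R*\vd^y_*(\mu|_P)\|_{L^1}\le\mu(P)\big(h(F(x',y))+O(R^{-2\epsilon})\big).
\]
Average this over $x'\in P$ with respect to $\mu$, sum over $P$, and integrate over $y\in V$. The theorem follows from \eqref{hsmall}.
\end{proof}

\section{Step 1: sublevel set estimates}\label{sec:sub}

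In this section $W$ is any real symmetric $n\times n$ matrix, $u$ is uniformly distributed on $S^{n-1}$, and $u_1,\dots,u_n$ is a Haar random orthonormal basis. The events that we consider do not depend on the signs of the $u_i$. We may therefore take the $u_i$ to be the columns of a random $k\in K$.

\begin{lemma}\label{one}
Let $\delta,\theta,w>0$, and let $v$ be a unit vector.
\begin{enumerate}
\item[(a)] If $\sigma_2(W)\ge w$, then $\PP(|W[u]|\le\delta)\lesssim(\delta/w)^{1-\epsilon}$.
\item[(b)] If $\sigma_3(W)\ge w$ and $v$ is an eigenvector of $W$, then
\[
\PP(|W[u]|\le\delta,\ |u\cdot v|\le\theta)\lesssim\theta(\delta/w)^{1-\epsilon}.
\]
\item[(c)] If $\sigma_3(W)\ge w$ and $v$ is arbitrary, the last probability is $\lesssim\theta(\delta/w)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=z/|z|$, with $z$ a standard Gaussian vector. The event $|z|\le1$ is independent of $u$ and has probability $\gtrsim1$. So it suffices to prove the bounds with $z$ in place of $u$.

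The density of $z_1^2$ belongs to $L^r$ for $1\le r<2$. Suppose $|\lambda_1|,|\lambda_2|\ge w$. By Young's inequality, the density of $(\lambda_1z_1^2+\lambda_2z_2^2)/w$ has $L^{1/\epsilon}$ norm $\lesssim1$. Hence, uniformly in $c\in\R$,
\[
\PP(|\lambda_1z_1^2+\lambda_2z_2^2-c|\le\delta)\lesssim(\delta/w)^{1-\epsilon}.
\]
Work in an eigenbasis of $W$, and condition on all but two coordinates whose eigenvalues have size at least $w$. This proves (a). It also proves (b), since there both coordinates can be chosen different from $z\cdot v$.

For (c), \eqref{weyl} gives a unit vector $v'\perp v$ with $|W[v']|\ge w$. Condition on the component of $z$ orthogonal to $v'$, which determines $z\cdot v$. Then $W[z]$ is a quadratic polynomial in $z\cdot v'$ with leading coefficient $W[v']$. Its $\delta$-sublevel set has length $\lesssim(\delta/w)^{1/2}$.
\end{proof}

\begin{lemma}\label{A}
For $n\ge2$, $W\ne0$ and $\delta>0$,
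\[
\PP(|W[u_i]|\le\delta\text{ for all }i)\lesssim(\delta/\|W\|)^{n-1-\epsilon}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|W\|=1$, that $\delta\le n^{-2}$, and that the event is nonempty. Then $|\tr W|\le n\delta$, which forces $\sigma_2(W)\ge1/n$. The case $n=2$ follows from Lemma \ref{one}(a). For $n\ge3$ we claim that
\begin{equation}\label{claim}
\PP(|W[u]|\le\delta,\ \|W_u\|\le\tau)\lesssim\delta^{1-\epsilon}\tau^{n-2}\qquad(\delta\le\tau\le1).
\end{equation}

By Lemma \ref{one}(a), we may assume that $\tau$ is small. Let $u$ belong to the event in \eqref{claim}, and put $v=Wu-W[u]u$. Then $v\perp u$ and
\[
W=uv^T+vu^T+O(\tau),\qquad |v|=1+O(\tau).
\]
So $W$ has simple eigenvalues $\pm1+O(\tau)$, and its other eigenvalues are $O(\tau)$. If $e_\pm$ are unit eigenvectors for the first two, then $u=(\pm e_+\pm e_-)/\sqrt2+O(\tau)$. The event is therefore covered by four caps of radius $O(\tau)$, which we may center at points of the event. On the cap centered at $u$, the spherical gradient of $W[\,\cdot\,]$ is $2v+O(\tau)$. Hence the $\delta$-sublevel set in that cap has measure $\lesssim\delta\tau^{n-2}$. This proves \eqref{claim}.

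Now condition on $u_1$, and use induction on $n$ in $u_1^\perp$. The probability in the lemma is
\[
\lesssim\delta^{n-2-\epsilon}\,\mathbb E\Big[\mathbf 1_{\{|W[u]|\le\delta\}}\max(\delta,\|W_u\|)^{-(n-2)}\Big]\lesssim\delta^{n-1-2\epsilon}\log(1/\delta),
\]
where we summed \eqref{claim} over dyadic $\tau$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

Away from rank two, prescribing one more matrix entry gains a power of $\delta$.

\begin{lemma}\label{B}
Let $n\ge5$, $\kappa=1/(16n^2)$ and $0<\delta\le1$. If $\sigma_3(W)\ge\delta^\kappa$, then
\[
p(W,\delta):=\PP\big(|W[u_i]|\le\delta\text{ for all }i,\ |Wu_1\cdot u_2|\le\delta\big)\lesssim\delta^{n-1+\frac1{20n}}.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Put $w=\delta^\kappa$ and $\tau=\delta^{1/(4n)}$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $W$, with eigenvalues $|\lambda_1|\ge\dots\ge|\lambda_n|$. Call a unit vector $u$ \emph{exceptional} if $|Wu|\le\tau$ or $\sigma_3(W_u)\le\tau$. We claim that every exceptional $u$ satisfies
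\begin{equation}\label{exc}
\min(|u\cdot e_1|,|u\cdot e_n|)\le(5\tau/w)^{1/2}.
\end{equation}

If $|Wu|\le\tau$, then $|u\cdot e_1|\le\tau/w$, which suffices. Suppose instead that $\sigma_3(W_u)\le\tau$ and that $a=u\cdot e_n\ne0$. Since $n\ge5$, \eqref{weyl} gives $|\lambda_n|\le\tau$. Define
\[
S:\operatorname{span}(e_1,e_2,e_3)\to u^\perp,\qquad Sv=v-\frac{v\cdot u}{a}e_n.
\]
Then $\|S\|\le2/|a|$ and $W_u[Sv]=W[v]+\lambda_n(v\cdot u)^2/a^2$. Consequently
\[
w-\tau/a^2\le\sigma_3(S^TW_uS)\le4\tau/a^2,
\]
which proves \eqref{exc}.

\emph{Exceptional $u_1$.} By \eqref{exc} and Lemma \ref{one}(b), the probability that $u_1$ is exceptional and $|W[u_1]|\le\delta$ is $\lesssim(\tau/w)^{1/2}(\delta/w)^{1-\epsilon}$. By \eqref{weyl} we have $\|W_{u_1}\|\ge w$. Applying Lemma \ref{A} in $u_1^\perp$, we see that this case contributes
\[
\lesssim(\tau/w)^{1/2}(\delta/w)^{n-1-2\epsilon}\le\delta^{n-1+\frac1{16n}-2\epsilon}.
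\]

\emph{Nonexceptional $u_1$.} By Lemma \ref{one}(a), the condition $|W[u_1]|\le\delta$ has probability $\lesssim(\delta/\tau)^{1-\epsilon}$. Fix a nonexceptional $u_1$ satisfying it. The component of $Wu_1$ in $u_1^\perp$ has length at least $\tau/2$, and $\sigma_3(W_{u_1})>\tau$. By Lemma \ref{one}(c) in $u_1^\perp$, the two conditions on $u_2$ hold with probability $\lesssim(\delta/\tau)^{3/2}$.

Fix $u_2$ as well. By \eqref{weyl}, the compression of $W$ to $\{u_1,u_2\}^\perp$ has norm at least $\tau$. By Lemma \ref{A}, the remaining conditions hold with probability $\lesssim(\delta/\tau)^{n-3-\epsilon}$. This case therefore contributes
\[
\lesssim(\delta/\tau)^{n-\frac12-2\epsilon}\le\delta^{n-1+\frac14-2\epsilon}.
\]
Taking $\epsilon$ small completes the proof.
\end{proof}

\section{Step 2: proof of the radial projection theorem}\label{sec:radial}

We use three standard facts. The first is integration in polar coordinates \cite[Ch.~I, \S5]{H1}. With suitable normalizations,
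\begin{equation}\label{polar}
\int_Xf=\int_Gf(g\cdot o)\,dg=\int_K\int_{\fa_+}f(k\cdot\Exp H)J(H)\,dH\,dk.
\end{equation}
Up to a constant, $J(H)$ is $\prod_{i<j}(H_i-H_j)$ in the flat case and $\prod_{i<j}\sinh\frac{H_i-H_j}2$ in the curved case.

The second is the Plancherel theorem; see \cite[Ch.~III, \S1]{H2} for the curved case. Let $\varphi_\lambda$, $\lambda\in\fa$, be the spherical functions. They are $K$-invariant and satisfy $|\varphi_\lambda|\le\varphi_\lambda(o)=1$. For a compactly supported, $K$-invariant, finite signed measure $\nu$ on $X$, put
\[
f*\nu(g\cdot o)=\int f(g\cdot x)\,d\nu(x),\qquad\widehat\nu(\lambda)=\int\varphi_\lambda\,d\nu.
\]
Each $f\in L^2(X)$ has a positive spectral measure $\omega_f$ on $\fa$, of total mass $\|f\|_2^2$, such that
\begin{equation}\label{planch}
\langle f*\nu,f\rangle=\int\widehat\nu\,d\omega_f,\qquad\omega_{f*\nu}=|\widehat\nu|^2\omega_f.
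\end{equation}

The third is the formula
\begin{equation}\label{duis}
\varphi_\lambda(\Exp W)=\int_Ke^{i\langle\lambda,\pi_k(W)\rangle}b(W,k)\,dk,
\end{equation}
where $b\in C^\infty(\fp\times K)$ does not depend on $\lambda$. It also fixes our normalization of $\lambda$. In the flat case \eqref{duis} is the definition of $\varphi_\lambda$, with $b=1$. In the curved case it is due to Duistermaat \cite[\S1]{D}. He constructs a change of variables on $K$, depending analytically on $W$, that turns the Iwasawa phase in Harish-Chandra's integral into this linear phase.

For an even function $0\le\chi\in C_c^\infty(\fa)$, define the transform along flats
\[
T_\chi f(g)=\int_\fa f(ga_H\cdot o)\chi(H)\,dH,\qquad g\in G.
\]

\begin{lemma}\label{flats}
Let $s>\frac{n(n-1)}2$. There is $p>1$ such that
\[
\|T_\chi\mu\|_{L^2(G)}+\|T_\chi\mu\|_{L^{2p}(G)}\lesssim1
\]
for every $s$-Frostman measure $\mu$ with bounded density. The implicit constant does not depend on the bound for the density.
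\end{lemma}

\begin{proof}
Let $\nu$ be the image of $(\chi*\chi)(H)\,dH\,dk$ under $(H,k)\mapsto k\cdot\Exp H$. Right invariance of $dg$ gives $\|T_\chi f\|_2^2=\langle f*\nu,f\rangle$. For $H,\lambda\in\fa$ we have $\langle\lambda,\pi_k(H)\rangle=\langle\pi_{k^{-1}}(\lambda),H\rangle$. Insert \eqref{duis} into the definition of $\widehat\nu$, integrate by parts in $H$, and apply Lemma \ref{A} to $W=\lambda$ at the scales $\delta=1,2,4,\dots$. This yields
\begin{equation}\label{smoothing}
|\widehat\nu(\lambda)|\lesssim\int_K(1+|\pi_k(\lambda)|)^{-n}\,dk\lesssim(1+|\lambda|)^{-(n-1)+\epsilon}.
\end{equation}

Put $c=N-s$, so that $c<n-1$. For $j\ge0$, let $\beta_j$ be normalized volume on $B(o,2^{-j})$. Then $\|\mu*\beta_j\|_1=1$ and $\|\mu*\beta_j\|_\infty\lesssim2^{jc}$, so $\|\mu*\beta_j\|_2^2\lesssim2^{jc}$. By \eqref{duis},
\[
\widehat{\beta_j}(\lambda)=1+O(2^{-j}(1+|\lambda|)).
\]
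Given $\Lambda\ge1$, choose $2^j$ comparable to a large constant multiple of $\Lambda$. Then \eqref{planch} gives
\begin{equation}\label{growth}
\omega_\mu(\{1+|\lambda|\le\Lambda\})\lesssim\Lambda^c.
\end{equation}

Let $f_0=\mu*\beta_0$ and $f_j=\mu*(\beta_j-\beta_{j-1})$ for $j\ge1$, so that $\mu=\sum f_j$ in $L^2$. Fix a small $\epsilon>0$ with $3\epsilon<n-1-c$. Since $|\widehat{\beta_j}|\le1$, we have $\omega_{f_j}\lesssim(2^{-j}(1+|\lambda|))^{2\epsilon}\omega_\mu$. By \eqref{smoothing} and \eqref{growth},
\[
\|T_\chi f_j\|_2^2\lesssim2^{-2j\epsilon}\int(1+|\lambda|)^{-(n-1)+3\epsilon}\,d\omega_\mu\lesssim2^{-2j\epsilon}.
\]
Also $\|T_\chi f_j\|_\infty\lesssim2^{jc}$. Hence $\|T_\chi f_j\|_{2p}\lesssim2^{-j\epsilon/p}2^{jc(1-1/p)}$, which is summable in $j$ when $p$ is close to $1$.
\end{proof}

The passage from flats to frames below adapts Orponen's identity \cite[Lemma 3.1]{O} and its multiparameter form \cite[Lemma 4.1]{DOZ}.

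\begin{proof}[Proof of Theorem \ref{radial}]
Assume first that $\mu$ has bounded density, so that $d\tilde\mu(g)=\mu(g\cdot o)\,dg$. Choose $0\le\chi\le1$ equal to $1$ on $\vd(\operatorname{supp}\mu\times\operatorname{supp}\mu)$. Choose $\chi'$ equal to $1$ on $\operatorname{supp}\chi-\operatorname{supp}\chi$. Then $T_\chi\mu(g)\le T_{\chi'}\mu(ga_H)$ for all $H\in\operatorname{supp}\chi$. Average the $p$th power of this inequality against $\chi(H)\,dH$, and replace $g$ by $ga_{-H}$. By Cauchy--Schwarz and Lemma \ref{flats},
\begin{equation}\label{Lp}
\int(T_\chi\mu)^p\,d\tilde\mu\lesssim\int_G(T_{\chi'}\mu)^p\,T_\chi\mu\,dg\le\|T_{\chi'}\mu\|_{2p}^p\|T_\chi\mu\|_2\lesssim1.
\end{equation}

Let $q=p'$. Using the polar coordinates \eqref{polar} centered at $x$, and then \eqref{Lp}, we get
\[
\iint h(F(x,y))\,d\mu(y)\,d\mu(x)\lesssim\int h\,T_\chi\mu\,d\tilde\mu\lesssim\|h\|_{L^q(\tilde\mu)}.
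\]
In the same way, for $\tau>0$,
\begin{equation}\label{sing}
\mu\times\mu\big(\{J(\vd(x,y))<\tau\}\big)\le\tau\int T_\chi\mu\,d\tilde\mu\lesssim\tau.
\end{equation}

For general $\mu$, apply these bounds to the densities $\mu(B(x,2^{-j}))/|B(o,2^{-j})|$. They are uniformly $s$-Frostman, are supported in a fixed compact set, and converge weakly to $\mu$. The set in \eqref{sing} is open, so \eqref{sing} passes to the limit. Thus almost every pair is regular.

If $0\le h\in C_c(G/M)$, then $h\circ F$, extended by zero to nonregular pairs, is lower semicontinuous. So \eqref{eq:radial} also passes to the limit for such $h$. By duality, $F_*(\mu\times\mu)$ has an $L^p$ density with respect to the image of $\tilde\mu$ in $G/M$. This gives \eqref{eq:radial} for all Borel $h\ge0$.
\end{proof}

\section{Step 3: proof of the diagonal projection theorem}\label{sec:diag}

Let $n,t,A,L,m$ be as in Theorem \ref{diag}. Constants may now depend on $A$. We first show that few differences lie near the matrices of rank two. We use repeatedly that $\sigma_2(W)\ge\|W\|/(n-1)$ for $W\in\fp$.

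\begin{lemma}\label{C}
There is $\gamma=\gamma(n,t)>0$ such that, for $1/L\le w\le1$,
\[
m\times m\big(\{(Y,Y'):\sigma_3(Y-Y')\le w\}\big)\lesssim w^\gamma.
\]
\end{lemma}

\begin{proof}
We may assume that $w$ is small. Put $\tau=w^{1/12}$ and $\rho=w^{1/8}$. The pairs with $\|Y-Y'\|<\tau$ have measure $\lesssim\tau^t$. It therefore suffices to consider
\[
\Omega=\{(Y,Y'):\sigma_3(Y-Y')\le w,\ \|Y-Y'\|\ge\tau\}.
\]
Let $\Omega(Y_1,Y_2)$ be the set of $Y$ such that $(Y,Y_1)$ and $(Y,Y_2)$ both lie in $\Omega$. We will prove that
\begin{equation}\label{common}
m(\Omega(Y_1,Y_2))\lesssim\rho^{t-n-1}\qquad\text{if }\|Y_1-Y_2\|\ge\tau.
\end{equation}
Cauchy--Schwarz then gives $(m\times m)(\Omega)^2\lesssim\tau^t+\rho^{t-n-1}$, which proves the lemma.

Fix $D=Y_2-Y_1$. Let $V_j$ be the span of $j$ orthonormal eigenvectors of $D$ whose eigenvalues are largest in absolute value. For $Y\in\Omega(Y_1,Y_2)$, put $W_i=Y-Y_i$, so that $D=W_1-W_2$. Let $W_i'$ be obtained from $W_i$ by keeping only the two eigenvalues of largest absolute value. Both have size $\gtrsim\tau$, and $\|W_i-W_i'\|\le w$. Let $\Pi_i$ be the range of $W_i'$, and put $D'=W_1'-W_2'$. Then $D'$ has rank at most $4$, and $\|D-D'\|\le2w$.

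\emph{Case 1: $\sigma_4(D)\ge w^{1/2}$.} Here $\sigma_4(D')\gtrsim w^{1/2}$, so the range of $D'$ is $\Pi_1+\Pi_2$. Every unit vector $v\in\Pi_1$ equals $D'z$ for some $z$ with $|z|\lesssim w^{-1/2}$. Since $\sigma_5(D)\le2w$, we get $\operatorname{dist}(v,V_4)\le4w|z|\lesssim\rho$. Thus $\Pi_1$ is within $O(\rho)$ of a $2$-plane contained in $V_4$. Such planes form a family of dimension $4\le n-1$.

\emph{Case 2: $\sigma_4(D)<w^{1/2}$.} Write $D'=\Phi\Lambda\Phi^T$. Here the four columns of $\Phi$ are the retained unit eigenvectors of $W_1$ and $W_2$, and $\Lambda$ is diagonal with $\tau\lesssim|\Lambda_{jj}|\lesssim1$. Then
\[
\tau\sigma_4(\Phi)^2\lesssim\sigma_4(D')\lesssim w^{1/2},
\]
so $\sigma_4(\Phi)\lesssim\tau\rho$. Hence the columns of $\Phi$ lie within $O(\tau\rho)$ of some $3$-dimensional subspace $\Sigma$. It follows that $\operatorname{dist}(Dz,\Sigma)\lesssim\tau\rho|z|$ for all $z$. Since $\sigma_2(D)\gtrsim\tau$, the unit vectors of $V_2$ lie within $O(\rho)$ of $\Sigma$, as do those of $\Pi_1$. The projections of $V_2$ and $\Pi_1$ to $\Sigma$ are planes in a $3$-dimensional space, so they share a line. Thus $\Pi_1$ is within $O(\rho)$ of a $2$-plane that meets $V_2$ nontrivially. Such planes are smoothly parametrized by a line in $V_2$ and a line orthogonal to it, that is, by a compact manifold of dimension $1+(n-2)$.

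In either case, $\Pi_1$ lies in a union of $O(\rho^{-(n-1)})$ balls of radius $\rho$ in the Grassmannian, and these balls depend only on $D$. The traceless symmetric matrices with range in a given plane form a $2$-dimensional space. Moreover $\tr W_1'=O(w)$ and $\|W_1'\|\lesssim1$. So $W_1$, and hence $Y$, lies in a fixed union of $O(\rho^{-(n+1)})$ balls of radius $\rho$. This proves \eqref{common}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
Outside a fixed ball, $\psi_L*(\pi_k)_*m$ has $L^1$ norm $O(L^{-1})$. The Fourier transform of $(\pi_k)_*m$ at $\lambda$ is $\widehat m(k\lambda k^T)$. By Cauchy--Schwarz and Plancherel, it suffices to prove power decay for
\[
\mathcal I=\int_K\int_{L/2\le|\lambda|\le2L}|\widehat m(k\lambda k^T)|^2\,d\lambda\,dk.
\]

Since $\tr\lambda=0$, two entries of $\lambda$ differ by $\gtrsim L$. Signed permutation matrices in $K$ permute the entries. Up to a constant factor, we may thus restrict the integral to $\lambda_1-\lambda_2\gtrsim L$.

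Let $r_\theta$ be the rotation by $\theta\in[0,\pi)$ in the first two coordinates. Let $\fb\subset\fp$ be the $n$-dimensional space of matrices whose off-diagonal entries vanish outside the positions $(1,2)$ and $(2,1)$. On the restricted region, $(\lambda,\theta)\mapsto r_\theta\lambda r_\theta^T$ is a system of polar coordinates in $\fb$, with Jacobian comparable to $\lambda_1-\lambda_2\sim L$. Replacing $k$ by $kr_\theta$ and averaging in $\theta$ gives
\[
\mathcal I\lesssim L^{-1}\int_K\int_{Z\in\fb,\ |Z|\le2L}|\widehat m(kZk^T)|^2\,dZ\,dk.
\]

Choose a Schwartz function $\Theta\ge0$ on $\fb$ such that $\Theta\ge1$ on the ball of radius $2$ and $\widehat\Theta$ is supported in the unit ball. Majorize the cutoff $|Z|\le2L$ by $\Theta(Z/L)$, and expand the square. With $\delta=1/L$ and $p(W,\delta)$ as in Lemma \ref{B}, we obtain
\[
\mathcal I\lesssim\delta^{-(n-1)}\iint p(Y-Y',\delta)\,dm(Y)\,dm(Y').
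\]

Let $\mathcal B$ be the set of pairs with $\sigma_3(Y-Y')<\delta^\kappa$. By Lemma \ref{B}, the pairs outside $\mathcal B$ contribute $O(\delta^{1/(20n)})$. By Lemma \ref{A} and H\"older's inequality, the pairs in $\mathcal B$ contribute at most a constant times
\begin{align*}
&\delta^{-\epsilon}\iint_{\mathcal B}\max(\delta,\|Y-Y'\|)^{-(n-1)}\,dm\,dm\\
&\qquad\le\delta^{-\epsilon}\,(m\times m)(\mathcal B)^{\frac1n}\Big(\iint\max(\delta,\|Y-Y'\|)^{-n}\,dm\,dm\Big)^{\frac{n-1}n}.
\end{align*}
The last integral is $O(1)$ because $t>n$, and Lemma \ref{C} gives $(m\times m)(\mathcal B)\lesssim\delta^{\kappa\gamma}$. Therefore
\[
\mathcal I\lesssim\delta^{1/(20n)}+\delta^{\kappa\gamma/n-\epsilon}.
\]
Choosing $\epsilon<\kappa\gamma/n$ finishes the proof.
\end{proof}

\end{document}
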